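# Stable Lambert solutions of holographic f(Q,T) gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study holographic dark energy with the Hubble cut-off, $\rho_{DE}=3c^2H^2$, in $f(Q,T)$ gravity. Filali et al. imposed on this model the Lambert time–redshift relation, which is equivalent to $H=m/t+k$. We show that it does not solve the field equations for their Lagrangians $\alpha Q^{n+1}+\beta T$. We then determine when it is an exact and stable solution for $f=\alpha Q+U(T)$ with $\alpha<0$. Stability means a bound on linear perturbations that is uniform in future time and in wavenumber. With conserved dust and $m\ge2/3$, a stable coupling $U$ exists if and only if $c^2\ge|\alpha|$, and it is unique. The equation of state crosses $-1$ at most once, from below, and the crossing can be placed at any redshift. Without dust we find the exact existence condition for $m\ge3/8$ and exclude $m<1/3$. The construction also gives stable solutions for a large class of other expansion histories, including that of $\Lambda$CDM.

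**Keywords:** $f(Q,T)$ gravity, holographic dark energy, Lambert solution, phantom divide, cosmological perturbations.

## 1 Introduction

Type Ia supernovae show that the expansion of the Universe is accelerating [1]. Proposed explanations either add a dark energy component or change the gravitational action.

Holographic dark energy belongs to the first group. Its density is fixed by an infrared length $L$ [2,3]. The simplest choice, $L=H^{-1}$, gives no acceleration in general relativity with separately conserved matter [4].

The $f(Q,T)$ theory of Xu et al. [5] belongs to the second group. Here $Q$ is the non-metricity scalar and $T$ is the trace of the energy-momentum tensor. A trace coupling allows the Hubble cut-off to produce acceleration, as Singh and Kumar found in $f(R,T)$ gravity [6].

Filali, Koussour, Bennai and Ahl Laamara [7] combined the Hubble cut-off with $f=\alpha Q^{n+1}+\beta T$. They assumed a Lambert time–redshift relation, which is the hybrid expansion law of [8], used earlier in $f(Q,T)$ gravity in [9,10]. For $n=0$ they reported an equation of state (EoS) that crosses $-1$ today and then becomes phantom. However, once both $H$ and the density are prescribed, the two Friedmann equations overdetermine the pressure.

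The closest related results are the following. Houndjo and Piattella [11] reconstructed a trace coupling numerically from a holographic expansion history. Lagrangians $f(Q,T)$ have been reconstructed for several backgrounds [12,13]. A holographic reconstruction is given in [14], where stability is judged from the sign of $\dot p/\dot\rho$. Zhang et al. [15] found exact Hubble cut-off solutions by assuming a constant EoS and giving up matter conservation; for $\rho_{DE}\propto H^2$ their deceleration parameter is constant. Tohidi et al. [16] fitted a related model at the background level, and general perturbation equations were derived in [17]. To our knowledge, no earlier work establishes a holographic $f(Q,T)$ solution that passes from deceleration to acceleration with bounded perturbations.

In the present work we obtain such solutions for all $0<a<\infty$. Theorem 1 gives a stability criterion valid at every wavelength. Theorem 2 constructs a stable coupling for a general class of expansion histories. Theorem 3, the main result, gives sharp existence conditions and uniqueness for the Lambert solution. Theorem 4 settles the number and direction of its phantom crossings.

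Sec. 2 presents the model, and Sec. 3 reduces the Friedmann equations to one first-order equation. Sec. 4 introduces holographic dark energy and proves the theorems. Sec. 5 concludes.

## 2 General model

We use units with $8\pi G=1$ and the action

$$S=\int\Big[\tfrac12f(Q,T)+L_m\Big]\sqrt{-g}\,d^4x .\tag{2.1}$$

The total matter content is a perfect fluid,

$$T_{\mu\nu}=h\,u_\mu u_\nu+p\,g_{\mu\nu},\qquad h=\rho+p,\qquad T=3p-\rho .\tag{2.2}$$

We adopt the field equations of [5,7], in which $\Theta_{\mu\nu}=-2T_{\mu\nu}+pg_{\mu\nu}$ and general relativity corresponds to $f=-Q$.

Nonlinear $f(Q)$ theories suffer from ghosts or strong coupling [18]. We therefore look for solutions in the class

$$f=\alpha Q+U(T),\qquad\alpha<0.\tag{2.3}$$

The connection then drops out, and the $Q$ terms give the Einstein tensor (see the covariant formulation in [19]). Whenever we use (2.3), we measure $\rho,p,T,U$ in units of $|\alpha|$, which sets $\alpha=-1$. With $b=U_T$, the field equations are

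$$G_{\mu\nu}=(\epsilon+\Pi)u_\mu u_\nu+\Pi g_{\mu\nu},\qquad \epsilon=\rho+bh-\frac U2,\qquad \Pi=p+\frac U2 .\tag{2.4}$$

These are also the equations of $f(R,T)=R+U(T)$, so our theorems hold in that theory too.

Differentiating (2.4) gives

$$D\equiv\frac{\partial\epsilon}{\partial p}=3hU_{TT}-\frac b2,\qquad J\equiv\frac{\partial(\epsilon,\Pi)}{\partial(\rho,p)}=(1+b)(1+2b)-hU_{TT}.\tag{2.5}$$

We call a solution **regular** if $JD\ne0$ along it. The pressure can then be recovered locally from $(\epsilon,\rho)$, and the matter variables from the geometry. Since $\partial\Pi/\partial p=1+3b/2$, eliminating $p$ gives

$$d\Pi=\frac JD\,(\kappa\,d\epsilon-d\rho),\qquad \kappa=\frac{2+3b}{2J}.\tag{2.6}$$

## 3 Flat FLRW Universe in f(Q,T) gravity

For $ds^2=-dt^2+a^2d\mathbf x^2$ we have $Q=6H^2$. The Friedmann equations of [5] can be written

$$\frac f2-Qf_Q=\rho+f_Th,\qquad 2\frac{d}{dt}(f_QH)=(1+f_T)h .\tag{3.1}$$

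For the class (2.3) they become

$$\epsilon=3H^2,\qquad E\equiv\epsilon+\Pi=-2\dot H=(1+b)h .\tag{3.2}$$

A prime denotes $d/dN$, where $N=\ln a=-\ln(1+z)$. We consider smooth $H(N)>0$ and $\rho(N)$, defined for all real $N$, with $E>0$. A **realization** of these functions is a $C^2$ coupling $U$ and a $C^1$ pressure $p(N)$ that solve the Friedmann equations for all $N$. Uniqueness of $U$ always refers to the range of $T$ covered by the solution.

Define

$$s=-\frac{E'}{3E},\qquad r=\frac{\rho'}{\epsilon'}=-\frac{\rho'}{3E},\qquad \Delta=3+r-3s .\tag{3.3}$$

The deceleration and jerk parameters are

$$q=-1+\frac{E}{2H^2},\qquad j=1+3(1+q)(s-1).\tag{3.4}$$

Thus $s\le4/3$ is equivalent to $j\le q+2$. We take as unknown $y$, and introduce two auxiliary functions:

$$y=\frac hE=\frac1{1+b},\qquad X=4r-(3+r)y,\qquad Y=4-s(4-y).\tag{3.5}$$

**Lemma 1.** *In every realization, $y$ never vanishes and satisfies*

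$$(3-y)(y'-3sy+4r)=2y\Delta ,\tag{3.6}$$

$$2y^2\Delta D=(3-y)X,\qquad 2y^2\Delta J=(3-y)Y .\tag{3.7}$$

*Conversely, if $\Delta>0$, every global solution of (3.6) with $0<y<3$ comes from exactly one realization, and its $U$ is smooth.*

We will use three equivalent forms of (3.6), obtained by expanding:

$$(3-y)y'=6y-6r(2-y)-3sy(y-1),\tag{3.8a}$$

$$(3-y)y'=y(y-1)\Delta-(3-y)X,\tag{3.8b}$$

$$(3-y)y'=3(3-y)Y-6(2-y)\Delta .\tag{3.8c}$$

*Proof.* Since $(1+b)h=E>0$, $y$ is finite and nonzero. Differentiating $2T+3U=6\Pi-2\rho$ and $T=3Ey-4\rho$ gives

$$(2+3b)T'=6E\Delta,\qquad T'=3E(y'-3sy+4r).\tag{3.9}$$

As $2+3b=(3-y)/y$, this is (3.6). Next, $U_{TT}T'=b'=-y'/y^2$ implies

$$6y^2\Delta\,hU_{TT}=-(3-y)y'.$$

Substituting into (2.5) and using (3.8b,c) gives (3.7).

For the converse, set $p=Ey-\rho$. Then $T'=6Ey\Delta/(3-y)>0$, so $N\mapsto T$ is a diffeomorphism onto an open interval. On that interval $U$ must be defined by $U(T(N))=2(E-3H^2-p)$. The first identity in (3.9) then holds and gives $1+U_T=1/y$. Hence both Friedmann equations are satisfied. ∎

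## 4 Holographic dark energy, stability and cosmological solutions

### 4.1 The Hubble cut-off model and its perturbations

The fluid consists of holographic dark energy and separately conserved dust, with background density $M=M_0a^{-3}$. The case $M_0=0$ is the single-fluid model.

To treat perturbations, the cut-off must be defined locally. We replace $H$ by $\theta/3$, where $\theta$ is the expansion of the total flow $u^\mu$. This prescription has been used for other $H$-dependent densities [20,21]. In our rescaled units,

$$\rho=\frac{\gamma\theta^2}{3}+M,\qquad \gamma=\frac{c^2}{|\alpha|}.\tag{4.1}$$

This relation takes the place of an EoS and closes the field equations, so no sound speed has to be chosen. On the background,

$$r=\gamma+x,\qquad x=\frac ME,\qquad x'=3(s-1)x .\tag{4.2}$$

By (2.4), tensor and vector modes obey the equations of general relativity with a perfect fluid. Only the scalar modes are new. There is no anisotropic stress, so in Newtonian gauge

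$$ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)d\mathbf x^2 .$$

Write $\delta u_i=-\partial_iv$ for the total flow and $-\partial_iV$ for the dust. Set $\zeta=\delta M/M-3\Phi$ and $\lambda=K^2/a^2$, where $K$ is the comoving wavenumber. The comoving perturbation of a scalar $A$ is $\delta_cA=\delta A-\dot Av$. The standard Einstein and conservation equations [22] are

$$\dot\Phi=-H\Phi+\tfrac12Ev,\qquad \dot V=\Phi,\qquad \dot\zeta=-\lambda V,\tag{4.3}$$

$$\dot v=\Phi+\frac{\delta_c\Pi}{E},\qquad \delta_c\epsilon=-2\lambda\Phi .\tag{4.4}$$

From $\delta\theta=\lambda v-3(\dot\Phi+H\Phi)$ and $\dot\theta=-3E/2$ we get $\delta_c\theta=\lambda v$. Therefore

$$\delta_c\rho=2\gamma H\lambda v+M(\zeta+3\Phi+3Hv).$$

Using (2.6) in (4.4), we obtain

$$\dot v=\Phi-\Gamma(v-v_*),\qquad \Gamma=\frac{JH(3M+2\gamma\lambda)}{DE},\qquad v_*=-\frac{(3M+2\kappa\lambda)\Phi+M\zeta}{H(3M+2\gamma\lambda)} .\tag{4.5}$$

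Equations (4.3) and (4.5) form a closed system, with no quasi-static approximation. We measure its solutions by

$$\mathcal N=|\Phi|+|v|+|V|+\frac{|\zeta|}{1+K^2},$$

omitting $V$ and $\zeta$ when there is no dust. A realization is **stable** if it is regular and, for every $t_1$, there is a constant $C$ such that

$$\mathcal N(t)\le C\,\mathcal N(t_1)\qquad\text{for all solutions, all }t\ge t_1\text{ and all }K>0.\tag{4.6}$$

In that case the comoving density perturbation of each mode decays at least as fast as $a^{-2}$.

**Theorem 1.** *Consider a regular realization with $H\to H_\infty>0$.*

*(a) If $JD>0$ and $\kappa$ is bounded as $t\to\infty$, it is stable.*

*(b) If $JD<0$, it is not stable. On any finite time interval, the largest amplification grows at least exponentially in $K^2$.*

*Proof.* (a) Constants below are independent of $t\ge t_1$ and of $K$. Let

$$I(t)=\mathcal N(t_1)+\int_{t_1}^t(E+a^{-2})\,\mathcal N\,d\tau .$$

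The first equation of (4.3) gives

$$|\Phi(t)|+H_\infty\int_{t_1}^t|\Phi|\,d\tau\le I(t).$$

The other two give $|V|\le CI$ and $|\zeta|/(1+K^2)\le I$. From (4.5),

$$H|v_*|\le\max\Big(1,\frac{|\kappa|}{\gamma}\Big)|\Phi|+\Big(\frac13+\frac{a^2M}{2\gamma}\Big)\frac{|\zeta|}{1+K^2}\le CI .$$

Since $\Gamma>0$, the kernel $\Gamma(\tau)\exp(-\int_\tau^t\Gamma)$ is positive and has integral at most one. Variation of constants yields

$$|v(t)|\le|v(t_1)|+\sup_{[t_1,t]}|v_*|+\int_{t_1}^t|\Phi|\,d\tau\le CI(t).$$

Thus $\mathcal N\le CI$. Both $E=-2\dot H$ and $a^{-2}$ are integrable on $[t_1,\infty)$, so Gronwall's inequality gives (4.6).

(b) The coefficient matrix has trace $-H-\Gamma$. By Liouville's formula, the propagator over a finite interval has determinant $\exp[-\int(H+\Gamma)dt]\ge C_1e^{C_2K^2}$, with $C_1,C_2>0$. The system has dimension at most four, so one eigenvalue of the propagator grows at least exponentially in $K^2$. ∎

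For $JD>0$, the cut-off and the trace coupling together act as a positive bulk viscosity.

### 4.2 Stable solutions for general expansion histories

**Theorem 2.** *Assume that:*

1. *$q>-1$ and $j\le q+2$ at all times;*
2. *$r>1$ at all times, and $r'\le0$ wherever $r\le3$;*
3. *as $N\to\infty$, $H\to H_\infty>0$, $r$ is bounded and $\limsup s<4/3$.*

*Then there is exactly one realization with $-\frac12\le U_T\le0$. It is smooth and stable, and $-\frac12<U_T<0$.*

Condition 2 is automatic when $\gamma\ge3$, and also when $\gamma>1$ and there is no dust.

*Proof.* We use the standard method of invariant regions. Since $s\le4/3$ and $r>1$, we have $\Delta>0$. Let $\mathcal R$ be the set of $(N,y)$ where the four functions $y-1$, $2-y$, $X$ and $Y$ are non-negative. We claim:

$(\ast)$ *If one of these functions vanishes at a point of $\mathcal R$, its derivative along (3.6) is strictly negative there.*

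- At $y=1$, (3.8a) gives $y'=3(1-r)<0$.
- At $y=2$, it gives $y'=6(2-s)>0$.
- At $X=0$, we have $y=4r/(3+r)\in(1,2]$, so $r\le3$ and $r'\le0$. By (3.8b), $y'>0$. Hence $X'=(4-y)r'-(3+r)y'<0$.
- Since $Y\ge\frac43(y-1)$, $Y=0$ requires $y=1$ and $s=4/3$. Then $s$ is at a maximum, so $Y'=sy'<0$.

By $(\ast)$, a solution that starts in $\mathcal R$ stays there as $N$ decreases. Take the solutions with $y(N_i)=1$, where $N_i\to\infty$. They start in $\mathcal R$ and so exist on $(-\infty,N_i]$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a global solution in $\mathcal R$. If one of the four functions vanished on this solution, $(\ast)$ would make it negative immediately afterwards. Hence

$$1<y<2,\qquad X>0,\qquad Y>0 .\tag{4.7}$$

Lemma 1 gives a smooth realization with $D,J>0$. Moreover $\kappa=y\Delta/Y$ and $Y\ge\min(4-3s,\,4-2s)$. By condition 3, $\kappa$ is bounded at late times, and Theorem 1 gives stability.

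For uniqueness, write (3.6) as $y'=F(N,y)$. Then

$$\partial_yF=3s+\frac{6\Delta}{(3-y)^2}.\tag{4.8}$$

For $1\le y\le2$ and $s\le2$, this is at least $\frac32(3+r-s)\ge\frac32$. Two distinct solutions in $[1,2]$ would therefore separate exponentially, which is impossible. ∎

For example, the $\Lambda$CDM history has $s=1$, $j=1$ and constant $r$. For any $r>1$, $y$ is the smaller root of $y^2-(3+2r)y+4r=0$, and $U$ is affine. Since $r=\gamma+M/E$, this includes arbitrarily small $\gamma$.

The proofs of Theorems 1 and 2 do not need $\gamma$ to be constant. They apply to any smooth density $\rho_{DE}(H)$ with positive derivative, such as the Barrow density, on setting $\gamma=d\rho_{DE}/d\epsilon$.

### 4.3 Lambert solution and results

The relation assumed in [7] is

$$t(z)=\frac{mt_0}{l}\,W\!\left(\frac lm\,e^{[l-\ln(1+z)]/m}\right),\qquad m,l>0,$$

where $W$ is the Lambert function. With $k=l/t_0$, it gives

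$$H=\frac mt+k,\qquad \dot H=-\frac{(H-k)^2}{m},\qquad q=-1+\frac{m}{(m+kt)^2}.\tag{4.9}$$

For $m<1$, deceleration turns into acceleration at $kt=\sqrt m-m$. We first test the Lagrangians of [7], in unrescaled units.

**Proposition 1.** *Let $f=\alpha Q^{n+1}+\beta T$ with $\alpha\beta(n+1)(2n+1)\ne0$, and let $\rho=3c^2H^2+M$ with $M_0\ge0$. Then (4.9) does not solve (3.1) on any time interval.*

*Proof.* Put $\psi=-\alpha(n+\frac12)Q^{n+1}=\psi_0H^\nu$, where $\nu=2n+2$. Equations (3.1) read

$$\beta h=2[(1+2\beta)\rho-\psi],\qquad \dot\psi=-3H(1+\beta)h .$$

Eliminating $h$ and using (4.9) gives

$$\frac{\beta\nu\psi_0}{m}H^{\nu-2}(H-k)^2+6(1+\beta)\big[\psi_0H^\nu-3(1+2\beta)c^2H^2\big]=6(1+\beta)(1+2\beta)M .$$

By analyticity this would hold for all $t>0$. As $t\to\infty$, the right side vanishes faster than any power of $H-k$. The left side is analytic at $H=k$, so it must vanish identically. But its first term contains $H^{\nu-2}$ and $H^{\nu-1}$ with nonzero coefficients, and the $H^2$ term can cancel at most one of them. ∎

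Allowing a nonlinear trace coupling removes this obstruction.

**Theorem 3.** *Consider the Lambert history (4.9) on $0<t<\infty$, with $f=\alpha Q+U(T)$ and $\gamma=c^2/|\alpha|$.*

*(a) Every stable realization has $\gamma\ge1$, and $U_T\to(1-\gamma)/(2\gamma)$ as $t\to\infty$.*

*(b) Let $M_0>0$. For $m\ge2/3$, a stable realization exists if and only if $\gamma\ge1$. For $1/2\le m<2/3$, one exists if $\gamma\ge3$.*

*(c) Let $M_0=0$. A stable realization requires*

$$\gamma>1,\qquad m\ge\frac13,\qquad \gamma\ge\frac2m-3 .\tag{4.10}$$

*These conditions are sufficient if $m\ge3/8$ or $\gamma\ge7/2$. For the resulting $U$, every expanding flat FLRW solution without dust is (4.9), up to a shift of $t$.*

*Whenever existence is asserted, the stable realization is unique among all $C^2$ couplings.*

*Proof.* For (4.9), with $s_0=2/(3m)$,

$$s=\frac{2}{3(m+kt)},\qquad s'=-\frac32s^2\Big(1-\frac s{s_0}\Big).\tag{4.11}$$

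Thus $s$ decreases from $s_0$ to $0$. Also $r\ge\gamma$, and $r\to\gamma$ at late times.

*Step 1: every realization has $y>0$.* Otherwise $y<0$ for all $N$. The right side of (3.8a) is then at most $-12r+6(1+r)y\le-4r(3-y)$. So $y'\le-4\gamma$ on the whole real line, which is impossible for a negative function.

*Step 2: part (a).* In a stable realization $JD>0$, by Theorem 1. At late times $\Delta>0$ and $Y>0$, and (3.6) excludes $y=3$. Equation (3.7) then gives $X>0$, and so $y<4$.

If $3<y<4$ at late times, the right side of (3.8a) exceeds $18-36s>9$. Then $y'<-9$ from some time on, a contradiction. Hence eventually $0<y<3$, and

$$(3-y)y'=6(1+\gamma)(y-y_\infty)+o(1),\qquad y_\infty=\frac{2\gamma}{1+\gamma},$$

uniformly in $y$. Fix $\eta>0$. If $|y-y_\infty|\ge\eta$ at a sufficiently late time, then $y$ moves away from $y_\infty$ at a rate bounded below, and leaves $(0,3)$. Therefore $y\to y_\infty$, which gives the limit of $U_T$. Finally,

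$$0\le\lim X=\frac{2\gamma(\gamma-1)}{1+\gamma},$$

so $\gamma\ge1$.

*Step 3: uniqueness.* For $0<y<3$ and $\Delta>0$, (4.8) gives $\partial_yF\ge2+\frac23r+s>2$. So at most one solution remains in $(0,3)$ at late times. The solutions constructed below lie in $(1,2)$, where (3.6) is nonsingular. Any stable realization agrees with the constructed one at late times, and hence at all times.

If $\gamma=1$ and $M_0=0$, the unique late-time solution is $y\equiv1$. It has $D=0$, so this case has no stable realization.

*Step 4: existence for $m\ge1/2$.* Here $s<4/3$, and conditions 1 and 3 of Theorem 2 hold. With dust and $m\ge2/3$, we have $s<1$. Then (4.2) gives $r'<0$, and $r>1$ for $\gamma\ge1$. In the other stated cases with $m\ge1/2$, condition 2 is automatic. This proves (b), and the existence claim in (c) for $m\ge1/2$.

*Step 5: existence without dust for $m<1/2$.* By (4.10), $s<s_0\le2$ and $\Delta\ge3(s_0-s)>0$. The proof of Theorem 2 applies once $(\ast)$ is checked for $Y$. At $Y=0$ we have $y=4-4/s$, and (3.8c) and (4.11) give

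$$Y'=6s\left[1-\frac s{s_0}-\frac{2(2-s)\Delta}{4-s}\right].$$

If $3/8\le m<1/2$, then $4/3<s_0\le16/9$, and in this range $6s_0^2-13s_0+4<0$. Hence

$$\frac{2(2-s)\Delta}{4-s}>\frac{6(2-s_0)}{4-s_0}(s_0-s)>\frac{s_0-s}{s_0}.$$

If $\gamma\ge7/2$, then $4\Delta\ge26-12s>4-s$, while $1-s/s_0\le(2-s)/2$. In both cases $Y'<0$.

*Step 6: necessity of (4.10).* Steps 2 and 3 give $\gamma>1$. Since $D,J>0$ at late times, regularity makes them positive at all times. The function $\Delta$ is increasing. Let $(N_1,\infty)$, with $N_1\ge-\infty$, be the interval on which it is positive. There $y<3$ by (3.6), and $X,Y>0$ by (3.7). Equivalently,

$$4-\frac4s<y<\bar y\equiv\frac{4\gamma}{3+\gamma},\qquad \bar y-\Big(4-\frac4s\Big)=\frac{4\Delta}{s(3+\gamma)}.\tag{4.12}$$

Suppose $s(N_2)>2$ for some $N_2>N_1$. On $(N_1,N_2]$ we have $y>4-4/s(N_2)>2$, and (3.8c) gives $y'>6(y-2)\Delta>0$. So the gap in (4.12) is at least $\bar y-y(N_2)$, and $\Delta$ has a positive lower bound. It follows that $N_1=-\infty$ and that $y'$ has a positive lower bound on $(-\infty,N_2]$. This contradicts $y>2$. Hence $s\le2$ on $(N_1,\infty)$.

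Now suppose $N_1$ is finite. The gap closes there, so $X(N_1)=0$ and $y(N_1)=\bar y\in(1,2]$. Just after $N_1$, (3.8b) gives $y'\ge-X$, that is, $X'\le(3+\gamma)X$. This forces $X\le0$, a contradiction.

So $\Delta>0$ and $s\le2$ for all $N$. Letting $t\to0$ gives (4.10).

*Step 7: the general solution without dust.* Fix the constructed $U$. With $\rho=\gamma\epsilon$, the first Friedmann equation is

$$\Big(1-\gamma-\frac43\gamma b\Big)\epsilon=\frac{bT}{3}-\frac U2 .$$

The bracket equals $-X/(3y)$, which is nonzero throughout the domain of $U$. Thus $T$ determines $H>0$, and then $h$ and $\dot H$. Every solution therefore satisfies $\dot H=-(H-k)^2/m$ with $H>k$, which integrates to (4.9). ∎

Ref. [7] keeps the factor $8\pi$ in the field equations and takes $\rho_{DE}=3H^2$ and $\alpha=-7$. This corresponds to $\gamma=8\pi/7\approx3.59$. Part (c) decides all three values of $m$ used there. The values $m=0.4$ and $m=0.5$ each admit a unique stable coupling, while $m=0.3$ admits none for any $\gamma$.

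These solutions have $\dot\Pi/\dot\epsilon=s-1\to-1$. A test based on the sign of this ratio would reject them, but the pressure perturbation implied by (4.1) is not adiabatic.

### 4.4 EoS parameter and phantom crossing

Since $\rho_{DE}+p=h-M$, the EoS parameter $\omega_{DE}=p/\rho_{DE}$ of the holographic fluid is

$$\omega_{DE}=-1+\frac{2(1+q)}{3\gamma}\,(y-x).\tag{4.13}$$

**Theorem 4.** *(a) Without dust, every realization of (4.9) has $\omega_{DE}>-1$ at all times. With or without dust, every stable realization satisfies*

$$1+\omega_{DE}\sim\frac{4m}{3(1+\gamma)k^2t^2}\qquad(t\to\infty).$$

*(b) Let $M_0>0$, $m\ge2/3$ and $\gamma\ge1$. In the stable realization, $\omega_{DE}=-1$ at most once, and it then crosses from below with nonzero slope. For every $z_*>-1$, some $M_0>0$ places the crossing at $z_*$.*

*Proof.* Part (a) follows from (4.13) and Steps 1 and 2 above.

For (b), put $w=y-x$. By (3.8a) and (4.2), $(3-y)w'$ is a polynomial in $y$. Its value at $y=x$ is $3Z$, where

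$$Z=x^2+(1+2\gamma-2s)x-4\gamma .$$

Hence $w'=\ell w+3Z/(3-y)$ for a continuous function $\ell(N)$.

Since $s<s_0\le1$, (4.11) gives $-s'\le\frac32s^2(1-s)$. Therefore

$$Z'\le-3(1-s)\,x\,(2x+1+2\gamma-2s-s^2)<0,$$

and $Z\to-4\gamma$. The function $\tilde w=w\exp(-\int_0^N\ell)$ thus increases strictly up to some $N_c\ge-\infty$ and decreases afterwards. It is positive at late times, so it is positive for all $N\ge N_c$. It therefore has at most one zero, and $w'>0$ there.

Finally, $y$ depends continuously on $M_0$. Indeed, when the values of $M_0$ converge, every subsequential limit of the solutions solves (3.6) in $[1,2]$, and that solution is unique. At $z_*$, $x$ is proportional to $M_0$. By (4.7), $w>0$ there when $x=1$, and $w<0$ when $x=2$. Some intermediate value of $M_0$ gives $w=0$. ∎

For example, take $c^2=|\alpha|$ and $m=2/3$. The expansion starts with $q=1/2$ and tends to de Sitter expansion, and a suitable $M_0$ gives $\omega_{DE}=-1$ exactly today.

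The bound (4.6) holds through the crossing. Known obstructions concern a single scalar field [23] or a fluid whose sound speed is fixed in its own rest frame [24]. Our cut-off is defined by the total flow, for which $E>0$, so no coefficient in (4.5) becomes singular.

## 5 Conclusion

The Lambert relation is incompatible with the Hubble cut-off for $f=\alpha Q^{n+1}+\beta T$, but it becomes an exact solution with a suitable coupling $U(T)$. Stability selects this coupling uniquely. With dust and $m\ge2/3$, the sharp condition is $c^2\ge|\alpha|$. Without dust and for $m\ge3/8$, it is (4.10), and the Lambert law is then the general expanding flat solution. The value $\omega_{DE}=-1$ can occur today, but the crossing runs from phantom to quintessence, opposite to the direction reported in [7].

The coupling is determined by (3.6), and we have no elementary formula for it in the Lambert case. Our stability results are linear and rely on the local cut-off (4.1). Its damping is diffusive, so we make no claim of causal propagation. We have not included a separate radiation component or fitted data. Existence is only partly settled for $m<2/3$ with dust, and for $1/3\le m<3/8$ with $\gamma<7/2$ without dust.
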